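\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\title{The Wasserstein convergence rate of the empirical measure,\\
for every measure and every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the expected $p$-Wasserstein distance between a probability measure and the
empirical measure of $n$ samples from it. For every $p\ge1$, every $n\ge 2$ and every
measure with finite $p$th moment on a Polish space, we determine this distance within
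a factor $O_p(\sqrt{\log n})$ by a deterministic quantity: a quantization error plus
the value of a convex program over Hilbert-valued maps. This gives the exact
polynomial rate for every measure, including rates between $n^{-1/2}$ and
$n^{-1/(2p)}$, which covering numbers cannot identify. For $p=1$ on doubling spaces,
the factor improves to $O(\sqrt{\log\log n})$.
\end{abstract}

\section{Introduction}
The Wasserstein distance compares two probability measures by the cost of rearranging
one into the other. On a metric space $(X,D)$ and for $p\in[1,\infty)$, it is
\[
W_p(\mu,\nu):=\inf_\gamma\Big(\int D(x,y)^p\,\mathrm d\gamma(x,y)\Big)^{1/p},
\]
where $\gamma$ ranges over the couplings of $\mu$ and $\nu$. A basic problem in
statistics and in the theory of random matchings is to estimate
$\E W_p(\mu,\hat\mu_n)$, where $\hat\mu_n$ is the empirical measure of $n$
independent samples from $\mu$.

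For compact $X$, Weed and Bach~\cite{WB} defined two dimensions
$d_*(\mu)\le d_p^*(\mu)$ from the covering numbers of sets of nearly full measure,
and proved that
\begin{equation}\label{eq:WB}
n^{-1/t}\lesssim \E W_p(\mu,\hat\mu_n)\lesssim n^{-1/s}
\qquad\text{whenever } t<d_*(\mu),\ s>d_p^*(\mu).
\end{equation}
The two dimensions agree for regular measures of dimension at least $2p$. They cannot
agree below that threshold, because $d_p^*\ge 2p$ by definition.
Boedihardjo~\cite{Boe} later characterized $\E W_1(\mu,\hat\mu_n)$ for all $\mu$
within a factor of order $(\log n)^{3/2}$, and obtained partial results for $p>1$.
Two questions remain:
\begin{itemize}
\item What determines the rate for $p>1$ when the measure is not high dimensional?
\item Can a general formula be accurate enough to detect logarithmic corrections,
such as the one in the Ajtai--Koml\'os--Tusn\'ady theorem~\cite{AKT}?
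\end{itemize}

We answer the first question with a deterministic quantity $R_{n,p}(\mu)$ that
satisfies
\[
\frac{c_p}{\sqrt{\log n}}\,R_{n,p}(\mu)\le \E W_p(\mu,\hat\mu_n)\le 4p^2R_{n,p}(\mu)
\]
with no hypothesis beyond a finite $p$th moment (Theorem~\ref{thm:main}). The
dimensions in~\eqref{eq:WB} can therefore be replaced by ones that are sharp for
every measure (Corollary~\ref{cor:exp}).

We answer the second question for $p=1$ on doubling spaces, and in particular for all
measures on $\RR^d$, where we reduce the loss to $\sqrt{\log\log n}$
(Theorem~\ref{thm:w1}). As an application, the lower bound of~\cite{AKT} holds, up to
this factor, on every regular space of dimension two. We do not obtain a
characterization up to a constant factor in general; Section~\ref{sec:conc} states
this remaining problem.

\section{Preliminaries}
This section fixes the setting, recalls two facts about transport, and reviews earlier
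work.

\subsection{Assumptions}
\begin{assumption}
The space $X$ is Polish, $\mu$ is a Borel probability measure with finite $p$th
moment, and $n\ge2$.
\end{assumption}
Neither compactness nor boundedness is required.

\subsection{Background on Wasserstein distances}
A \emph{configuration} is a tuple $x=(x_1,\dots,x_n)\in X^n$, with repetitions
allowed. Put $\nu_x=\frac1n\sum_i\delta_{x_i}$ and $D_{ik}=D(x_i,x_k)$. Draw
$I_1,\dots,I_n$ independently and uniformly from $\{1,\dots,n\}$, and let $N_i$ count
the draws equal to $i$. Then $\hat\nu_x=\frac1n\sum_iN_i\delta_{x_i}$ is an empirical
measure of $\nu_x$. We write
\[
W_x:=W_p(\nu_x,\hat\nu_x).
\]
The first fact, essentially \cite[Lemma~2.7]{Boe}, reduces our problem to
configurations.

\begin{lemma}\label{lem:stab}
For $q\in[1,p]$ and any configuration $x$, the $L^q$ norms of $W_p(\mu,\hat\mu_n)$
and $W_x$ differ by at most $2W_p(\mu,\nu_x)$.
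\end{lemma}
\begin{proof}
Draw the two samples jointly from an optimal coupling of $\mu$ and $\nu_x$. Then
$\E W_p^p(\hat\mu_n,\hat\nu_x)\le W_p^p(\mu,\nu_x)$, and
$|W_p(\mu,\hat\mu_n)-W_x|\le W_p(\mu,\nu_x)+W_p(\hat\mu_n,\hat\nu_x)$.
\end{proof}

The second fact is linear programming duality. For each outcome, $W_x^p$ is the
minimum of $\sum_{i,k}\gamma_{ik}D_{ik}^p$ over plans $\gamma\ge0$ with
$\sum_k\gamma_{ik}=1/n$ and $\sum_i\gamma_{ik}=N_k/n$. For an optimal plan there are
$f,\phi\in\RR^n$ such that
\begin{equation}\label{eq:dual}
\phi_k-f_i\le D_{ik}^p\ \text{ for all $i,k$, with equality if $\gamma_{ik}>0$},
\qquad W_x^p=\frac1n\sum_k(N_k\phi_k-f_k).
\end{equation}

\subsection{Related work}
Upper bounds from covering numbers and multiscale partitions begin with
Dudley~\cite{Dud} and continue in~\cite{BLG,DSS,FG,WB}; see~\cite{DFM} for recent
concentration results of this kind. Instance-dependent bounds for $W_1$ also appear
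in~\cite{FMST}.

The closest work is that of Boedihardjo~\cite{Boe}. Let
\[
b_{n,p}(\mu):=\inf_{x\in X^n}W_p(\mu,\nu_x),\qquad
B_{n,p}(\mu):=\sum_{j=0}^{\lfloor\log_2n\rfloor}
\Big(\frac{2^j}{n}\Big)^{1/(2p)}b_{2^j,p}(\mu).
\]
His Theorem~1.6 states that
\begin{equation}\label{eq:Boe}
\big(\E W_p^p(\mu,\hat\mu_n)\big)^{1/p}\le5B_{n,p}(\mu).
\end{equation}
For $p=1$, his Theorem~1.3 bounds $\E W_1(\mu,\hat\mu_n)$ from below by the largest
term of $B_{n,1}(\mu)$ divided by $22\sqrt{\log 2n}$. For general $p$, let
$\beta=\limsup\log b_{n,p}(\mu)/\log n$. His Corollary~1.8 places the corresponding
exponent for the empirical measure between $\max\{\beta,-1/2\}$ and
$\max\{\beta,-1/(2p)\}$, and he shows that both ends occur. Our results determine the
exponent within this interval.

Several of our tools are borrowed. Rounding a vector-valued relaxation by a random
projection, at the price of a square root of a logarithm, is standard in semidefinite
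optimization~\cite{NRT}. Ellipsoids and sums of singular values have been used to
study matchings~\cite{Tal} and differential privacy~\cite{NTZ}. The pointwise
constraint in Definition~\ref{def:gamma} is modeled on Haj{\l}asz's
gradients~\cite{Haj}. Lipschitz truncation is used for the planar matching lower bound
in~\cite{AST,BL2}. To our knowledge, the program $\Gamma_p$ below and its two-sided
comparison with $W_p$ are new.

\subsection{Notation}
We write $|\cdot|$ for the Euclidean norm, $\|Z\|_q$ for the $L^q$ norm of a random
variable, and $\bar a$ for the mean of the entries of a vector $a$. A matrix $F$ has
rows $F_i$, singular values $\sigma_1(F)\ge\sigma_2(F)\ge\cdots$, and nuclear norm
$\|F\|_*=\sum_j\sigma_j(F)$. It is \emph{centered} if $\sum_iF_i=0$. Constants $c,C$
are positive and absolute, while $c_p,C_p$ may depend on $p$. The symbol $\lesssim$
hides a constant independent of $n$. We set $0^0=1$.

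\section{Linearization and rounding}
Both of our bounds compare random scalar functions on a configuration with
deterministic vector-valued ones. Define random vectors $\eta,\xi\in\RR^n$ by
\[
\eta_i=N_i-1,\qquad \xi_i=\one\{N_i\ge1\}-\p[N_i\ge1].
\]
If $f$ is a function on the configuration, then
$\int f\,\mathrm d(\hat\nu_x-\nu_x)=\frac1n\langle\eta,f\rangle$. The vector $\xi$ is
a bounded substitute for $\eta$.

\begin{lemma}\label{lem:noise}
Let $a\in\RR^n$, $q\ge1$ and $\lambda>0$.
\begin{enumerate}
\item[(a)] $\|\langle a,\eta\rangle\|_2=|a-\bar a\one|$ and
$\|\langle a,\eta\rangle\|_q\le2q\,|a-\bar a\one|\le 2q|a|$.
\item[(b)] $\p[|\langle a,\xi\rangle|>\lambda|a|]\le2e^{-\lambda^2}$ and
$\|\langle a,\xi\rangle\|_4\le\sqrt2\,|a|$.
\item[(c)] $\E[\eta\xi^\top]=\beta_n(I-\frac1n\one\one^\top)$, where
$\beta_n=(1-1/n)^{n-1}\ge1/e$.
\end{enumerate}
\end{lemma}
The proof is in Appendix~\ref{app}. The next proposition passes from a random function
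to a matrix by keeping only its correlation with $\eta$.

\begin{proposition}\label{prop:lin}
Let $f\in\RR^n$ be any function of $(N_1,\dots,N_n)$, let $q\in[1,\infty)$, and let
$q'$ be the conjugate exponent. There is a centered $n\times n$ matrix $F$ with
\[
\Tr F=\E\langle\eta,f\rangle,\qquad
|F_i-F_k|\le2q\,\|f_i-f_k\|_{q'}\quad\text{for all }i,k.
\]
\end{proposition}
\begin{proof}
Set $F_i=\E[(f_i-\bar f)\eta]$. This matrix is centered, and the trace identity holds
because $\sum_i\eta_i=0$. For a unit vector $a$, H\"older's inequality and
Lemma~\ref{lem:noise}(a) give
$\langle a,F_i-F_k\rangle=\E[(f_i-f_k)\langle a,\eta\rangle]\le2q\|f_i-f_k\|_{q'}$.
\end{proof}

In the other direction, a matrix produces a random function that correlates with the
sample.

\begin{proposition}\label{prop:round}
Let $F$ be centered, symmetric and positive semidefinite, and let $f=F\xi$. Then
\[
\E\langle\eta,f\rangle\ge e^{-1}\Tr F,\qquad
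\|\langle\eta,f\rangle\|_2\le12\Tr F.
\]
\end{proposition}
\begin{proof}
Lemma~\ref{lem:noise}(c) gives $\E\langle\eta,F\xi\rangle=\beta_n\Tr F$. Write
$F=\sum_j\sigma_ju_ju_j^\top$ with unit vectors $u_j$. By parts (a) and (b),
\[
\|\langle\eta,F\xi\rangle\|_2
\le\sum_j\sigma_j\|\langle u_j,\eta\rangle\|_4\|\langle u_j,\xi\rangle\|_4
\le8\sqrt2\,\Tr F.\qedhere
\]
\end{proof}

\section{Upper and lower bounds}
We now define the deterministic quantity and show that it governs the rate for every
$p$.

\subsection{Definitions}
\begin{definition}\label{def:gamma}
Fix a configuration $x$. A pair $(F,r)$, where $F$ is a centered $n\times n$ matrix
and $r\in[0,\infty)^n$, is \emph{admissible} if
\[
|F_i-F_k|\le D_{ik}\,(D_{ik}+r_i+r_k)^{p-1}\qquad\text{for all }i,k.
\]
Set
\[
\Gamma_p(x)^p:=\sup_{(F,r)\text{ admissible}}
\Big\{\frac1n\|F\|_*-\frac1n\sum_ir_i^p\Big\},\qquad
R_{n,p}(\mu):=\inf_{x\in X^n}\big\{W_p(\mu,\nu_x)+\Gamma_p(x)\big\}.
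\]
\end{definition}

The rows of $F$ define a map from the configuration into Hilbert space. If $\Sigma$ is
its covariance under $\nu_x$, then $\frac1n\|F\|_*=n^{-1/2}\Tr\Sigma^{1/2}$. For $p=1$
the optimal $r$ is $0$, and $\Gamma_1$ is the maximum of this quantity over
$1$-Lipschitz maps. For $p>1$, the number $r_i$ stands for the distance traveled by
the mass at $x_i$.

Multiplying $F$ on the right by an orthogonal matrix preserves admissibility and
$\|F\|_*$. By the polar decomposition we may therefore take $F$ symmetric and positive
semidefinite, so that $\|F\|_*=\Tr F$. Since $\Tr F\le\|F\|_*$ for every square
matrix, the nuclear norm can be replaced by the trace in the definition. The program
is then convex in the variables $F$ and $r_i^p$. Allowing $F$ any other number of
columns does not increase its value, since $n$ rows span at most $n$ dimensions.

\begin{definition}
With $\inf\emptyset=\infty$ and $\sup\emptyset=0$, let
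\[
\overline d_p(\mu):=\inf\{s>0:R_{n,p}(\mu)\lesssim n^{-1/s}\},\qquad
\underline d_p(\mu):=\sup\{t>0:R_{n,p}(\mu)\gtrsim n^{-1/t}\}.
\]
\end{definition}

\subsection{Comparison with quantization and covering numbers}
Up to a constant, $R_{n,p}$ is never larger than the bound~\eqref{eq:Boe}.

\begin{proposition}\label{prop:compare}
$b_{n,p}(\mu)\le R_{n,p}(\mu)\le C_pB_{n,p}(\mu)$.
\end{proposition}
The proof is in Appendix~\ref{app}. If $b_{k,p}(\mu)\asymp k^{-1/s}$ for some $s>2p$,
it follows that $b_{n,p}$, $R_{n,p}$ and $\E W_p(\mu,\hat\mu_n)$ all have the same
order.

In low dimension, covering numbers do not determine the rate. Let $p>1$. Compare
Lebesgue measure on $[0,1]$ with the uniform measure on $\{0,1\}^{\mathbb N}$, where
sequences that first differ in position $j$ are at distance $2^{-j}$. Their covering
numbers are comparable, and both have $d_*=1$ and $d_p^*=2p$. The first has rate
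$n^{-1/2}$~\cite{BL1}. The second has rate at best $n^{-1/(2p)}$, since mass of order
$n^{-1/2}$ must cross between its two halves.

\subsection{Main result}
\begin{theorem}\label{thm:main}
For every $p\in[1,\infty)$,
\[
\frac{c_p}{\sqrt{\log n}}\,R_{n,p}(\mu)\le\E W_p(\mu,\hat\mu_n)
\le\big(\E W_p^p(\mu,\hat\mu_n)\big)^{1/p}\le4p^2R_{n,p}(\mu).
\]
\end{theorem}
The constants depend on neither $X$ nor $\mu$. The proof also shows that the infimum
defining $R_{n,p}$ need not be computed. The theorem remains true for
$W_p(\mu,\nu_x)+\Gamma_p(x)$, where $x$ is any configuration with
$W_p(\mu,\nu_x)\le2b_{n,p}(\mu)$.

\begin{corollary}\label{cor:exp}
The bound $\E W_p(\mu,\hat\mu_n)\lesssim n^{-1/s}$ holds if $s>\overline d_p(\mu)$ and
fails if $0<s<\overline d_p(\mu)$. The bound $\E W_p(\mu,\hat\mu_n)\gtrsim n^{-1/t}$
holds if $0<t<\underline d_p(\mu)$ and fails if $t>\underline d_p(\mu)$.
\end{corollary}
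\begin{proof}
An arbitrarily small change of exponent absorbs the factor $\sqrt{\log n}$.
\end{proof}

For compact $X$, comparison with~\eqref{eq:WB} gives
$d_*\le\underline d_p\le\overline d_p\le d_p^*$. Both outer inequalities are strict
for Lebesgue measure on $[0,1]$ when $p>1$.

\subsection{Proof of upper bound}
We apply Proposition~\ref{prop:lin} to the optimal dual potential.

\begin{proposition}\label{prop:upper}
For every configuration, $\|W_x\|_p\le4p^2\,\Gamma_p(x)$.
\end{proposition}
\begin{proof}
For each of the finitely many outcomes, choose $\gamma,f,\phi$ as in~\eqref{eq:dual}.
Taking $i=k$ there gives $\phi_k\le f_k$, and hence
\begin{equation}\label{eq:gain}
W_x^p\le\frac1n\langle\eta,f\rangle.
\end{equation}
For each $i$, let $T(i)$ minimize $D_{ik}$ among the indices $k$ with $\gamma_{ik}>0$,
and put $\rho_i=D_{iT(i)}$. Each row of $\gamma$ has mass $1/n$, so
$\frac1n\sum_i\rho_i^p\le W_x^p$. By~\eqref{eq:dual}, $f_i=\phi_{T(i)}-\rho_i^p$ and
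$f_k\ge\phi_{T(i)}-D_{kT(i)}^p$. Therefore
\[
f_i-f_k\le(D_{ik}+\rho_i)^p-\rho_i^p\le pD_{ik}(D_{ik}+\rho_i)^{p-1}.
\]
Exchanging $i$ and $k$ yields $|f_i-f_k|\le pD_{ik}(D_{ik}+\rho_i+\rho_k)^{p-1}$.

Let $w=\|W_x\|_p$ and $r_i=\|\rho_i\|_p$, so that $\frac1n\sum_ir_i^p\le w^p$. By
Minkowski's inequality,
\[
\|f_i-f_k\|_{p'}\le pD_{ik}(D_{ik}+r_i+r_k)^{p-1}.
\]
Proposition~\ref{prop:lin} with $q=p$, together with~\eqref{eq:gain}, gives a centered
matrix $F$ such that $\frac1n\Tr F\ge w^p$ and $(F/(2p^2),r)$ is admissible. For
$\theta\in(0,1]$, the pair $(\theta^{p-1}F/(2p^2),\theta r)$ is also admissible.
Taking $\theta=1/(4p^2)$ gives
\[
\Gamma_p(x)^p\ge\frac{\theta^{p-1}}{2p^2}w^p-\theta^pw^p=\theta^pw^p.\qedhere
\]
\end{proof}

By Lemma~\ref{lem:stab},
$\|W_p(\mu,\hat\mu_n)\|_p\le2W_p(\mu,\nu_x)+4p^2\Gamma_p(x)$ for every $x$. This is
the upper bound in Theorem~\ref{thm:main}.

\subsection{Proof of lower bound}
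We round an admissible pair and test the resulting function against an optimal plan.

\begin{proposition}\label{prop:lower}
For every configuration, $\Gamma_p(x)\le C_p\sqrt{\log n}\;\E W_x$.
\end{proposition}
\begin{proof}
Let $(F,r)$ be admissible, with $F$ symmetric and positive semidefinite. Define
$t,\rho\ge0$ by $t^p=\frac1n\Tr F$ and $\rho^p=\frac1n\sum_ir_i^p$. We may assume
$t>\rho$, and it suffices to bound $t$. Put $f=F\xi$ and
$Z=\frac1n\langle\eta,f\rangle$. Let $\delta=\frac13(24e)^{-2}$ and
$\lambda=\sqrt{\log(n^2/\delta)}$. Consider the events
\[
E_1=\Big\{Z\ge\frac{t^p}{2e}\Big\},\quad
E_2=\big\{|f_i-f_k|\le\lambda|F_i-F_k|\ \forall i,k\big\},\quad
E_3=\Big\{\frac1n\sum_kN_kr_k^p\le\frac{\rho^p}{\delta}\Big\}.
\]
By Proposition~\ref{prop:round} and Cauchy--Schwarz,
\[
\frac{t^p}{e}\le\E Z\le\frac{t^p}{2e}+12\,t^p\,\p[E_1]^{1/2},
\]
so $\p[E_1]\ge3\delta$. Since $f_i-f_k=\langle F_i-F_k,\xi\rangle$,
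Lemma~\ref{lem:noise}(b) and a union bound give $\p[E_2]\ge1-\delta$. Markov's
inequality gives $\p[E_3]\ge1-\delta$. Thus all three events hold with probability at
least $\delta$.

Suppose they do, and let $\gamma$ be an optimal plan. By the inequalities of H\"older
and Minkowski in $L^p(\gamma)$,
\begin{align*}
\frac{t^p}{2e}\le Z=\sum_{i,k}\gamma_{ik}(f_k-f_i)
&\le\lambda\sum_{i,k}\gamma_{ik}D_{ik}(D_{ik}+r_i+r_k)^{p-1}\\
&\le\lambda W_x\big(W_x+\rho+\delta^{-1/p}\rho\big)^{p-1}.
\end{align*}
If $W_x<t$, the last bracket is at most $3t/\delta$, and so
$W_x\ge(\delta/3)^{p-1}t/(2e\lambda)$. The same bound is trivial if $W_x\ge t$. Hence
$\E W_x\ge\delta(\delta/3)^{p-1}t/(2e\lambda)$.
\end{proof}

To complete the proof of Theorem~\ref{thm:main}, let $w=\E W_p(\mu,\hat\mu_n)$. Some
outcome of the sample is a configuration $x$ with $W_p(\mu,\nu_x)\le w$.
Lemma~\ref{lem:stab} gives $\E W_x\le3w$, and Proposition~\ref{prop:lower} gives
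$R_{n,p}(\mu)\le w+3C_p\sqrt{\log n}\,w$. \qed

\section{Sharper bounds in finite-dimensional spaces}
The factor $\sqrt{\log n}$ came from controlling all pairs of points at once. When
$p=1$ and $X$ is finite dimensional in the following sense, each point needs only
$O(\log n)$ comparisons, and the points that fail them can be repaired.

\begin{definition}
Let $m,K\ge1$. The space $X$ is \emph{$(m,K)$-coverable} if for every $s>0$ there is a
family of sets of diameter at most $Ks$ such that each point lies in at most $m$ of
them, and any two points at distance at most $s$ lie in a common one.
\end{definition}

The closed balls of radius $2s$ around a maximal $s$-separated set show that doubling
spaces are coverable with $K=4$, and that $\RR^d$ is $(5^d,4)$-coverable. More
generally, every space of finite Nagata dimension is coverable, which includes trees
and ultrametric spaces~\cite{LS}.

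\begin{theorem}\label{thm:w1}
If $X$ is $(m,K)$-coverable and $Q=Km\log(8n)$, then
\[
\frac{c}{K\sqrt{\log Q}}\,R_{n,1}(\mu)\le\E W_1(\mu,\hat\mu_n)\le4R_{n,1}(\mu).
\]
\end{theorem}
On $\RR^d$ the loss is thus $O(\sqrt{d+\log\log n})$, uniformly in $\mu$. The theorem
follows from the next proposition, exactly as Theorem~\ref{thm:main} followed from
Proposition~\ref{prop:lower}.

\begin{proposition}\label{prop:w1}
If $p=1$ and $X$ is $(m,K)$-coverable, then every configuration satisfies
$\Gamma_1(x)\le CK\sqrt{\log Q}\;\E W_x$.
\end{proposition}
\begin{proof}
Let $\Delta=\max_{i,k}D_{ik}$, which we may assume is positive.

\emph{Step 1: removing small distances.} Choose $i_0$ with $\max_iD_{ii_0}=\Delta$,
and put $a_i=D_{ii_0}$ and $Y=\langle a,\eta\rangle$. Since $a$ is $1$-Lipschitz,
$nW_x\ge|Y|$. Lemma~\ref{lem:noise}(a) gives $\|Y\|_2\ge\Delta/\sqrt2$ and
$\|Y\|_4\le8\|Y\|_2$. As $\|Y\|_1\ge\|Y\|_2^3/\|Y\|_4^2$, we obtain
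\begin{equation}\label{eq:diam}
\Delta/n\le91\,\E W_x.
\end{equation}
Take a maximal subset of the configuration with mutual distances at least $\Delta/n$.
Move each $x_i$ to a point $x_i'=x_{\pi(i)}$ of this subset with
$D(x_i,x_i')\le\Delta/n$.

If $F$ is admissible for $x$, then the matrix with rows $F_{\pi(i)}$, once centered,
is admissible for $x'$. Centering is an orthogonal projection, so this matrix differs
from $F$ in nuclear norm by at most $\sum_i|F_i-F_{\pi(i)}|\le\Delta$. Thus
$\Gamma_1(x)\le\Gamma_1(x')+\Delta/n$. Also $\E W_{x'}\le\E W_x+2\Delta/n$, by
Lemma~\ref{lem:stab}. In view of~\eqref{eq:diam}, it suffices to treat $x'$. We
therefore assume that every nonzero $D_{ik}$ lies in $[\Delta/n,\Delta]$.

\emph{Step 2: good points.} Let $F$ be a symmetric positive semidefinite maximizer for
$\Gamma_1(x)$. Put $f=F\xi$ and $\lambda=10\sqrt{\log Q}$. For
$0\le j\le\lfloor\log_2n\rfloor$, fix a family of sets as in the definition at the
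scale $s_j=2^{-j}\Delta$. In each set $U$ that meets the configuration, choose a
representative $x_{z(U)}\in U$.

Call $i$ \emph{good} if $|f_i-f_{z(U)}|\le\lambda D_{iz(U)}$ for every $U$ in these
families that contains $x_i$. There are at most $m\log_2(2n)\le2Q$ such sets, so
Lemma~\ref{lem:noise}(b) gives
\[
\p[i\text{ is not good}]\le4Qe^{-\lambda^2}.
\]
If $D_{ik}>0$, some $j$ satisfies $D_{ik}\le s_j\le2D_{ik}$, and some set at that
scale contains both $x_i$ and $x_k$. If $i$ and $k$ are good, comparison with its
representative gives
\[
|f_i-f_k|\le\Lambda D_{ik},\qquad\Lambda:=4K\lambda.
\]
This also holds when $D_{ik}=0$, since then $F_i=F_k$.

\emph{Step 3: truncation.} Define
$\tilde f_i=\min_{k\text{ good}}(f_k+\Lambda D_{ik})$, or $\tilde f=0$ if no index is
good. The function $\tilde f$ is $\Lambda$-Lipschitz and agrees with $f$ at good
indices. Hence $u=f-\tilde f$ satisfies
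\[
|u_i-u_k|\le\big(|f_i-f_k|+\Lambda D_{ik}\big)\,
\one\{i\text{ or }k\text{ is not good}\}.
\]
By H\"older's inequality and Lemma~\ref{lem:noise}(b), $\|u_i-u_k\|_2\le\ep D_{ik}$,
where
\[
\ep=(\sqrt2+\Lambda)\big(8Qe^{-\lambda^2}\big)^{1/4}\le21\,Q^{-11}\le\frac1{8e}.
\]
Here we used $\sqrt2+\Lambda\le6Q\lambda$, $\lambda e^{-\lambda^2/8}\le2$ and $Q>2.7$.

The error $u$ is now controlled by $\Gamma_1$ itself. Proposition~\ref{prop:lin},
applied to $u$ with $q=2$, gives a centered matrix with $4\ep$-Lipschitz rows and
trace $\E\langle\eta,u\rangle$. Therefore
$\frac1n\E\langle\eta,u\rangle\le4\ep\,\Gamma_1(x)$. Combining this with
Proposition~\ref{prop:round},
\[
\frac{\Gamma_1(x)}{e}\le\frac1n\E\langle\eta,f\rangle
=\frac1n\E\langle\eta,\tilde f\rangle+\frac1n\E\langle\eta,u\rangle
\le\Lambda\,\E W_x+\frac{\Gamma_1(x)}{2e}.
\]
Thus $\Gamma_1(x)\le2e\Lambda\,\E W_x$.
\end{proof}

\section{Applications}
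We estimate $\Gamma_1$ in dimension two, where all scales contribute equally.

\subsection{Regular spaces of dimension two}
For the uniform measure on the square,
$\E W_1(\mu,\hat\mu_n)\asymp\sqrt{\log n/n}$~\cite{AKT}. Almost the same lower bound
follows from volume growth alone. By contrast, the lower bounds of~\cite{WB,Boe} do
not exceed order $n^{-1/2}$ in this setting.

\begin{proposition}\label{prop:akt}
Suppose that $X$ has diameter at most $1$ and that
$A^{-1}s^2\le\mu(B(y,s))\le As^2$ for all $y\in X$ and $0<s\le1$. Then, for large $n$,
\[
\E W_1(\mu,\hat\mu_n)\gtrsim\sqrt{\frac{\log n}{n\log\log n}}.
\]
\end{proposition}
\begin{proof}
Let $w=\E W_1(\mu,\hat\mu_n)$. We may assume $w\le n^{-1/3}$. Choose a configuration
with $W_1(\mu,\nu_x)\le w$. The space is doubling, so Proposition~\ref{prop:w1} and
Lemma~\ref{lem:stab} give $\Gamma_1(x)\lesssim\sqrt{\log\log n}\;w$. It remains to
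show that $\Gamma_1(x)\gtrsim\sqrt{\log n/n}$.

Let $L=\lfloor\frac1{10}\log_2n\rfloor$. For $1\le j\le L$, put $s_j=2^{-j}$ and take
a maximal $2s_j$-separated set $Y_j$. Its size satisfies $k_j\asymp4^j$. The functions
$\phi_y=(s_j-D(y,\cdot))_+$, for $y\in Y_j$, are nonzero on disjoint sets, and
$\int\phi_y^2\,\mathrm d\mu\ge s_j^4/(16A)$. Each $\phi_y^2$ is $2s_j$-Lipschitz and
$w\le n^{-1/30}s_j^3$. Hence $\int\phi_y^2\,\mathrm d\nu_x\gtrsim s_j^4$ for large
$n$.

It follows that the matrix $\Phi^j=(\phi_y(x_i))_{i,\,y\in Y_j}$ has $k_j$ orthogonal
columns, each of norm $\gtrsim\sqrt n\,4^{-j}$. Its rows are $\sqrt2$-Lipschitz,
because each row has at most one nonzero entry. So
$F=(2L)^{-1/2}[\Phi^1,\dots,\Phi^L]$ has $1$-Lipschitz rows.

For $k\le k_L$, let $j$ be the least index with $k_j\ge k$. Then $4^j\lesssim k$, and
\[
\sigma_k(F)\ge(2L)^{-1/2}\sigma_k(\Phi^j)\gtrsim\frac1k\sqrt{\frac nL}.
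\]
Centering $F$ is a rank-one perturbation, so the $k$th singular value of the centered
matrix is at least $\sigma_{k+1}(F)$. Therefore
$\Gamma_1(x)\ge\frac1n\sum_{k=2}^{k_L}\sigma_k(F)\gtrsim\sqrt{L/n}$.
\end{proof}

\subsection{Electrical networks}
Upper bounds on $\Gamma_1$ can be certified by a graph. Let $H$ be the Laplacian of a
connected graph on $\{1,\dots,n\}$, and let $H^+$ be its pseudoinverse. A centered
matrix factors as $F=(H^+)^{1/2}H^{1/2}F$. The nuclear norm of a product is at most
the product of the Frobenius norms, so
\[
\Gamma_1(x)\le\frac1n\Big(\Tr H^+\sum_{\text{edges }ik}D_{ik}^2\Big)^{1/2}.
\]
For example, take the $k\times k$ grid of cell centers in the unit square, with
$n=k^2$. The sum over edges is at most $2$, and
$\Tr H^+\lesssim\sum k^2/(a^2+b^2)\lesssim n\log n$, where the sum runs over
$0\le a,b<k$ with $(a,b)\ne(0,0)$. For these $n$, the uniform measure thus has
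$R_{n,1}\lesssim\sqrt{\log n/n}$. By~\cite{AKT}, the upper bound in
Theorem~\ref{thm:main} has the exact order in this critical case, including the
logarithm.

\section{Conclusion and future work}\label{sec:conc}
A single deterministic quantity gives the polynomial rate of the empirical measure for
every $\mu$ and every $p$. The natural remaining question is whether
\[
\E W_p(\mu,\hat\mu_n)\ge c_p\,R_{n,p}(\mu)
\]
always holds, which would determine the rate up to constants. It does hold in the
high-dimensional regime described after Proposition~\ref{prop:compare}, and for the
grid example above. We know of no counterexample, but we have not proved it, even for
$p=1$ in the plane. The only unbounded losses in our arguments are the union bound
over pairs in Proposition~\ref{prop:lower} and the union bound over scales in
Proposition~\ref{prop:w1}. We also do not know whether Theorem~\ref{thm:w1} extends to
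$p>1$ or to arbitrary metric spaces.

\appendix
\section{Omitted proofs}\label{app}
\subsection{Proof of Lemma~\ref{lem:noise}}
(a) Let $b=a-\bar a\one$. Then $Y=\langle a,\eta\rangle=\sum_lb_{I_l}$ is a sum of
independent centered variables, with total variance $|b|^2$. By scaling, assume
$|b|=1$. Since $e^t\le1+t+t^2$ for $|t|\le1$, we have
$\E e^{\pm Y}\le(1+1/n)^n\le e$. The inequality $|t|^q\le(q/e)^qe^{|t|}$ then gives
$\|Y\|_q\le(q/e)(2e)^{1/q}\le2q$.

(b) Multinomial counts are negatively associated~\cite{JP}. In particular,
$\E\prod_ih_i(N_i)\le\prod_i\E h_i(N_i)$ for nonnegative functions $h_i$ that are all
nondecreasing or all nonincreasing. Together with Hoeffding's lemma, this gives
$\E e^{\langle a,\xi\rangle}\le e^{|a|^2/8}$ when the entries of $a$ have a common
sign. Splitting $a$ into its positive and negative parts and applying Cauchy--Schwarz
gives $\E e^{\langle a,\xi\rangle}\le e^{|a|^2/4}$ in general. The tail bound follows
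from Chernoff's method, and integrating it gives
$\E\langle a,\xi\rangle^4\le4|a|^4$.

(c) We have $\E[\eta_j\xi_j]=\E[(N_j-1)\one\{N_j\ge1\}]=\p[N_j=0]=(1-1/n)^n$. The
off-diagonal entries are equal by symmetry, and they are determined by
$\sum_i\eta_i=0$. \qed

\subsection{Proof of Proposition~\ref{prop:compare}}
The first inequality is immediate. For the second, use~\eqref{eq:Boe} to choose $x$
with $W_p(\mu,\nu_x)\le5B_{n,p}(\mu)$. Let $J=\lfloor\log_2n\rfloor$. For
$0\le j\le J$, take any $y^j\in X^{2^j}$, let $\gamma^j$ be an optimal plan between
$\nu_x$ and $\nu_{y^j}$, and set
\[
\Pi^j_{ik}=n2^j\sum_a\gamma^j_{ia}\gamma^j_{ka},\qquad
\alpha_j=2W_p(\nu_x,\nu_{y^j}).
\]
The matrix $\Pi^j$ is symmetric and stochastic, with entries at most $2^j/n$. Hence
its operator norm is at most $1$, and its columns have norm at most $(2^j/n)^{1/2}$.
The same bounds hold for $\Pi^{J+1}:=I$. The triangle inequality gives
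$\frac1n\sum_{i,k}\Pi^j_{ik}D_{ik}^p\le\alpha_j^p$.

Let $(F,r)$ be admissible, and put $t^p=\frac1n\|F\|_*$ and
$\rho^p=\frac1n\sum_ir_i^p$. We may assume $t>\rho$. Since $\Pi^0F=0$,
\[
F=\sum_{j=0}^J\Pi^{J+1}\Pi^J\cdots\Pi^{j+1}(I-\Pi^j)F.
\]
Put $\theta_j=(2^{j+1}/n)^{1/2}$. For any matrix $E$, writing $\Pi^{j+1}E$ as a sum of
$n$ rank-one matrices shows that $\|\Pi^{j+1}E\|_*\le\theta_j\sum_i|E_i|$. Hence
\[
t^p\le\sum_j\frac{\theta_j}{n}\sum_{i,k}\Pi^j_{ik}|F_i-F_k|
\le\sum_j\theta_j\,\alpha_j(\alpha_j+2\rho)^{p-1},
\]
where the last step uses admissibility and the inequalities of H\"older and Minkowski.

Let $S^p=\sum_j\theta_j\alpha_j^p$. Since $\sum_j\theta_j\le5$, the same two
inequalities give $t^p\le S(S+10t)^{p-1}$, and so $t\le11^{p-1}S$. Therefore
\[
\Gamma_p(x)\le11^{p-1}\sum_j\theta_j^{1/p}\alpha_j
\le2\cdot11^{p-1}\sum_j\theta_j^{1/p}\big(W_p(\mu,\nu_x)+W_p(\mu,\nu_{y^j})\big).
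\]
Take the infimum over the $y^j$ and use $\sum_j\theta_j^{1/p}\le C_p$. This gives
$\Gamma_p(x)\le C_pB_{n,p}(\mu)$. \qed

\end{document}
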